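\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Minkowski's conditions for finite, approximate\\ tilings of arbitrary multiplicity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gravin, Robins and Shiryaev proved that a convex polytope $P$ whose translates cover $\R^d$ exactly $k$ times is centrally symmetric and has centrally symmetric facets. We show that the covering need be neither global nor exact. It is enough that finitely many translates cover a neighbourhood of $-P$ exactly $k$ times outside a set of small measure. The permitted measure does not depend on $k$, and the multiplicity on the exceptional set is arbitrary. For a general convex body, we bound its asymmetry by a power of the exceptional measure, with constants depending only on $d$. If there is no exceptional set, the body must be a polytope satisfying both symmetry conditions, even when the translates carry complex weights. The neighbourhood of $-P$ cannot be shrunk to the interior of $-P$.
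\end{abstract}

\section{Introduction}

Translate a convex body $K\subset\R^d$, $d\ge2$, by the vectors of a discrete multiset, and count how many of the copies contain each point. If the count is $k\ge1$ almost everywhere, then $K$ is said to {\bf $k$-tile} $\R^d$. Minkowski \cite{Min} showed that a convex lattice $1$-tile is a centrally symmetric polytope with centrally symmetric facets. We call these two symmetry properties {\bf Minkowski's conditions}. Venkov \cite{Ven} and McMullen \cite{McM} completed them to a characterization of the convex $1$-tiles.

Gravin, Robins and Shiryaev \cite{GRS} proved that Minkowski's conditions are necessary for $k$-tiling, for every $k$. They also proved that a rational polytope satisfying them $k$-tiles with a lattice for some $k$. Later work described multiple tilings of $\R^3$ \cite{GKRS}, characterized multiple lattice tilings by polytopes \cite{LL}, and showed that a convex polygon which multi-tiles also multi-tiles with a lattice \cite{Liu,Yang}. The closest results to ours are those of Kolountzakis, Lev and Matolcsi \cite{LM,KLM,KLM2}, who weakened the hypothesis in another way. They derived Minkowski's conditions from a weak tiling, that is, from an identity $1_K*(\delta_0+\nu)=1$ with $\nu$ a positive measure.

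All of these results start from an exact identity on the whole space. We ask how much of that identity is needed. A {\bf patch} is a finite sum $\mu=\sum c_\lambda\delta_\lambda$, and it is {\bf positive} if all $c_\lambda>0$. Its {\bf multiplicity function} is
\[
f=1_K*\mu=\sum_\lambda c_\lambda 1_{K+\lambda}.
\]
A finite multiset of translates is a positive patch with integer weights. We write $|A|$ for the Lebesgue measure of $A$. Our main result is the following.

\begin{theorem}\label{main}
Let $P\subset\R^d$ be a convex polytope and let $U$ be an open set containing a translate of $-P$. Suppose that for every $\eps>0$ there are a number $k>0$ and a positive patch $\mu$ such that
\[
|\{x\in U:\ (1_P*\mu)(x)\ne k\}|<\eps .
\]
Then $P$ is centrally symmetric and has centrally symmetric facets.
\end{theorem}

The difficulty is that $k$ may grow arbitrarily fast as $\eps\to0$. A weak limit of the measures $\mu/k$ may then be a multiple of Lebesgue measure, and its convolution with any body is constant. So passing to the limit loses the information we need.

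For central symmetry we can treat all convex bodies at once.

\begin{theorem}\label{bodies}
There are $C,\gamma>0$, depending only on $d$, with the following property. Let $K\subset\R^d$ be a convex body with centroid at the origin, let $f$ be the multiplicity function of a positive patch, and let $k>0$. Then
\[
\min_{z\in\R^d}\frac{|K\,\triangle\,(z-K)|}{|K|}\le C\left(\frac{|\{x\in-2K:\ f(x)\ne k\}|}{|K|}\right)^{\gamma}.
\]
\end{theorem}

When there is no exceptional set, we need assume neither that the body is a polytope nor that the weights are positive.

\begin{theorem}\label{exact}
Let $K$ be a convex body. Suppose that the multiplicity function of a patch with complex weights equals a nonzero constant almost everywhere on an open set containing a translate of $-K$. Then $K$ is a centrally symmetric polytope with centrally symmetric facets.
\end{theorem}

The first two theorems give a gap that is uniform in the multiplicity.

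\begin{corollary}\label{gap}
Let $K$ be a convex body that is not centrally symmetric, or a convex polytope with a facet that is not centrally symmetric. There is $c(K)>0$ such that, for every discrete multiset of translates and every $k\ge1$, the points not covered exactly $k$ times have lower density at least $c(K)$. In particular, $k$-fold translative packings by $K$ have density at most $k-c(K)$, and $k$-fold translative coverings have density at least $k+c(K)$.
\end{corollary}

To see this, apply Theorem \ref{main} or \ref{bodies} in each cell of a fixed grid of large cubes, and recall that the density of an arrangement is the mean of its multiplicity function. Bounds of this form were known for particular bodies, such as triangles \cite{SW}. Together with the converse theorem of \cite{GRS}, the corollary gives a dichotomy for rational convex polytopes. Either some lattice gives an exact multiple tiling, or every arrangement, at every multiplicity, fails on a fixed proportion of space.

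We build on several known ideas. The signed face measures below are the boundary operators of \cite{GRS}, and their total masses are the Hadwiger invariants used for tilings in \cite{Mur,LL,KLM}. Convolving a tiling identity with a second function is a standard device \cite{Kol}. To handle the exceptional set we combine the Calder\'on--Zygmund decomposition \cite{Ste} with the self-correction argument from polynomial testing \cite{BLR,RS,EKR}. The identity in Section \ref{second} is a form of the extra cancellation of even singular kernels; compare \cite{MOV}.

Section \ref{prelim} fixes notation. Section \ref{first}, the longest, proves Theorem \ref{main}, and Section \ref{second} proves Theorem \ref{bodies}. Section \ref{third} contains the short proof of Theorem \ref{exact}, which is also a new proof of the main theorem of \cite{GRS}. Section \ref{examples} tests the hypotheses on examples, and Section \ref{open} lists what we have not been able to settle.

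\section{Definitions and preliminaries}\label{prelim}

Balls are open, and $tB$ is the ball concentric with $B$ with $t$ times its radius. We write $\|\beta\|$ for the total variation of a measure $\beta$. For a convex body $K$, let $\sigma$ be the surface measure on $\partial K$ and $n(x)$ the outer unit normal, so that $\nabla1_K=-n\sigma$. For a bounded Borel function $\varphi$ on the sphere we put $g_\varphi=\varphi(n)\sigma$.

Let $P$ be a convex polytope. A {\bf ridge} is a face of codimension two. For a face $Q$, let $\sigma_Q$ be volume measure on $Q$ within its affine hull, with $\sigma_\emptyset=0$. Let $\cN$ contain one vector from each pair $\pm n$ of unit vectors orthogonal to a facet. Let $F(n)$ be the facet with outer normal $n$, and let $G(n,e)$ be the facet of $F(n)$ with outer normal $e\perp n$. Either is empty if there is no such facet.

Let $W$ range over the linear subspaces of codimension two that are parallel to ridges, and orient each plane $W^\perp$. For $n\in\cN\cap W^\perp$, let $e=e(n,W)$ be the positive quarter turn of $n$ in $W^\perp$. The {\bf face measures} of $P$ are
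\[
g_n=\sigma_{F(n)}-\sigma_{F(-n)},\qquad
g_{n,W}=\sigma_{G(n,e)}-\sigma_{G(n,-e)}-\sigma_{G(-n,e)}+\sigma_{G(-n,-e)} .
\]
Write $\partial_v$ for the distributional derivative in direction $v$. We have
\begin{align}
\nabla1_P&=-\sum_{n\in\cN}n\,g_n,\label{grad}\\
\partial_vg_n&=-\sum_{W\subset n^\perp}\bigl(v\cdot e(n,W)\bigr)\,g_{n,W}\qquad(v\perp n),\label{tang}\\
0&=\sum_{n\in\cN\cap W^\perp}g_{n,W}.\label{belt}
\end{align}
The first two identities are the divergence theorem. The third holds because each ridge parallel to $W$ lies in two facets, and these contribute it with opposite signs. The divergence theorem also shows that $\partial_vg_{n,W}$ is a finite measure for $v\in W$.

\begin{lemma}[\cite{GRS}]\label{masses}
If all face measures of $P$ have total mass zero, then $P$ satisfies Minkowski's conditions.
\end{lemma}

\begin{proof}
By Minkowski's uniqueness theorem, a convex polytope is determined up to translation by its facet normals and facet volumes. Since all $g_n$ have mass zero, $P$ is a translate of $-P$. The mass of $g_{n,W}$ is then twice the difference between the volumes of $G(n,e)$ and $G(n,-e)$. The uniqueness theorem, applied in $n^\perp$, shows that $F(n)$ is a translate of $-F(n)$.
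\end{proof}

A {\bf multiplier} is a Fourier multiplier operator $T=\psi(D)$ with symbol $\psi(\xi/|\xi|)$, where $\psi$ is smooth on the sphere. Let $\beta$ be a finite measure with compact support. Off the support of $\beta$, the distribution $T\beta$ is the convolution of $\beta$ with a kernel of size $O(|x|^{-d})$ and gradient $O(|x|^{-d-1})$. Fix $p$ with $1<p<d/(d-1)$. We use the following standard facts \cite{Ste}, whose constants depend on finitely many derivatives of $\psi$.
\begin{itemize}
\item[(T1)] $|\{x\notin\operatorname{supp}\beta:\ |T\beta(x)|>t\}|\le C\|\beta\|/t$.
\item[(T2)] If $\beta$ has total mass zero and is supported in a ball $B$, then $\int_{\R^d\setminus LB}|T\beta|\le C\|\beta\|/L$ for $L\ge2$.
\item[(T3)] The symbol $\psi(\xi/|\xi|)/|\xi|$ has a kernel of size $O(|x|^{1-d})$. The corresponding operator therefore maps $\beta$ into $L^p_{\rm loc}$.
\end{itemize}

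Finally, put $\Delta_hA(t)=A(t+h)-A(t)$, and let $I$ be a compact interval. Whitney's theorem \cite{Whi} says that a bounded function $A$ on $I$, with $|\Delta_h^qA|\le w$ wherever this is defined, is uniformly within $C_qw$ of a polynomial of degree less than $q$. By the Remez and Markov inequalities, if such a polynomial $\pi$ is bounded by $w$ on a subset of $I$ of measure $\theta|I|$, then
\begin{equation}\label{remez}
|\pi|+|I|\,|\pi'|\le C_{q,\theta}\,w\quad\text{on }I.
\end{equation}

\section{Proof of Theorem \ref{main}}\label{first}

We begin with a general convex body $K$. Fix $0<\delta\le1$ with $B(0,\delta)\subset K\subset B(0,1/\delta)$, and put $U_t=-K+B(0,t)$. After dividing the weights by $k$, we assume that $\mu$ is a positive patch with
\begin{equation}\label{hyp}
|\{x\in U_{5\delta}:\ f(x)\ne1\}|<\eps,
\end{equation}
where $\eps$ is sufficiently small. The constants implied by $\lesssim$ and $O(\cdot)$ depend on $d$ and $\delta$, and also on the polytope once we specialize to that case. They never depend on $\mu$ or $\eps$.

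Suppose that $K+\lambda$ meets $U_{4\delta}$. By convexity it contains a ball of radius $r=r(\delta)$ lying in $U_{5\delta}$. The concentric ball of radius $r/2$ lies in every $K+\lambda'$ with $|\lambda'-\lambda|<r/2$, and it contains a point where $f=1$. Hence $\mu(B(\lambda,r/2))\le1$. We now discard all translates that miss $U_{4\delta}$. This does not change $f$ on $U_{4\delta}$. The remaining $\lambda$ lie in a fixed bounded set, so
\begin{equation}\label{mass}
0\le f\le\|\mu\|\lesssim1 .
\end{equation}

Let $Y=\bigcup_\lambda(\partial K+\lambda)$, which is a compact null set. Choose a bounded open set $E$ with $|E|<\eps$ that contains both $Y$ and $\{x\in U_{4\delta}:f(x)\ne1\}$.

We say that a measure $h$ on $\partial K$ {\bf cancels}, with exponent $a>0$, if there is a positive measure $m$ with $\|m\|\lesssim1$ such that
\begin{equation}\label{cancel}
\Bigl|\int\phi\,d(h*\mu)\Bigr|\lesssim\Bigl(\frac{|E\cap B|}{|B|}\Bigr)^{a}m(2B).
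\end{equation}
Here $B$ is any ball of radius $s\le\delta$ with $2B\subset U_{4\delta}$, and $\phi$ is any smooth function supported in $\frac12B$ with $|\nabla\phi|\le1/s$.

\begin{lemma}\label{key}
Let $g,h_1,\dots,h_l$ be measures on $\partial K$ of total variation $O(1)$. Suppose that every $h_i$ cancels with exponent $a$, and that
\[
g=\sum_{i=1}^lT_ih_i+u,
\]
where the $T_i$ are multipliers and $u\in L^p_{\rm loc}$. Then $|g(\R^d)|\lesssim\eps^\gamma$ for some $\gamma=\gamma(d,a)>0$. The constant also depends on $l$, on finitely many derivatives of the symbols, and on the $L^p$ norm of $u$ on a fixed ball.
\end{lemma}

\begin{proof}
Choose a smooth $\chi$ that equals $1$ on $U_{2\delta}$ and is supported in $U_{3\delta}$, and put $\beta_i=\chi\cdot(h_i*\mu)$. We first prove two estimates for $\beta=\beta_i$ and $T=T_i$.

Let $\Omega$ be the open set where the Hardy--Littlewood maximal function of $1_E$ exceeds $\eps^{1/2}$. Then $|\Omega|\lesssim\eps^{1/2}$ and $\operatorname{supp}\beta\subset E\subset\Omega$. Take a Whitney covering of $\Omega$ by balls $B_j=B(x_j,s_j)$. Thus $s_j$ is comparable to the distance from $x_j$ to the complement of $\Omega$, and the balls $2B_j\subset\Omega$ have bounded overlap. There is a partition of unity $\phi_j$ on $\Omega$, with $\phi_j$ supported in $\frac12B_j$ and $|\nabla\phi_j|\lesssim1/s_j$. Each $B_j$ lies in a ball of comparable radius centred outside $\Omega$. Hence
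\[
|E\cap B_j|\lesssim\eps^{1/2}|B_j|,\qquad s_j\lesssim\eps^{1/(2d)} .
\]
Only finitely many $B_j$ meet the support of $\beta$, and these satisfy $2B_j\subset U_{4\delta}$.

Put $a_j=\int\phi_j\,d\beta$ and $b_j=\phi_j\beta-a_j\delta_{x_j}$, so that $b_j$ has mass zero and is supported in $B_j$. By \eqref{cancel},
\[
\beta=\sum_ja_j\delta_{x_j}+\sum_jb_j,\qquad\sum_j|a_j|\lesssim\eps^{a/2},\qquad\sum_j\|b_j\|\lesssim1 .
\]
It follows that every $C^1$ function $\Psi$ satisfies
\begin{equation}\label{weak}
\Bigl|\int\Psi\,d\beta\Bigr|\lesssim\bigl(\eps^{a/2}+\eps^{1/(2d)}\bigr)\|\Psi\|_{C^1}.
\end{equation}
Next take $L=\eps^{-1/(4d)}$, so that $|\bigcup LB_j|\lesssim\eps^{1/4}$. Outside this union, apply (T1) to $\sum a_j\delta_{x_j}$, and apply (T2) and Chebyshev's inequality to $\sum b_j$. For some $\gamma_1=\gamma_1(d,a)>0$ we obtain
\begin{equation}\label{inmeasure}
|\{x\notin Y:\ |T\beta(x)|>\eps^{\gamma_1}\}|\lesssim\eps^{\gamma_1}.
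\end{equation}

Now convolve the given identity with $\mu$. On $U_\delta$ we get
\begin{equation}\label{split}
g*\mu=\sum_iT_i\beta_i+R,\qquad R=\sum_iT_i\bigl((1-\chi)(h_i*\mu)\bigr)+u*\mu .
\end{equation}
Since $1-\chi$ vanishes on $U_{2\delta}$, the bound \eqref{mass} shows that $R$ is a function on $U_\delta$ with $\|R\|_{L^p(U_\delta)}\lesssim1$. The measure $g*\mu$ vanishes off the null set $Y$. Therefore $R=-\sum T_i\beta_i$ almost everywhere on $U_\delta\setminus Y$. By \eqref{inmeasure} and H\"older's inequality,
\begin{equation}\label{Rsmall}
\int_{U_\delta}|R|\lesssim\eps^{\gamma_1(1-1/p)} .
\end{equation}

Let $\vartheta$ be a smooth function of integral $1$ supported in $B(0,\delta)$. Put $\zeta=1_{-K}*\vartheta$, which is supported in $U_\delta$. Since $\widehat\zeta$ decays rapidly, the transposes of the $T_i$ satisfy $\|T_i^t\zeta\|_{C^1}\lesssim1$. Testing \eqref{split} against $\zeta$, and using \eqref{weak} and \eqref{Rsmall}, gives $|\int\zeta\,d(g*\mu)|\lesssim\eps^\gamma$ for some $0<\gamma\le1$. On the other hand,
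\begin{equation}\label{swap}
\int\zeta\,d(g*\mu)=\int\sum_\lambda c_\lambda\zeta(y+\lambda)\,dg(y)=\iint\vartheta(z)f(z-y)\,dz\,dg(y).
\end{equation}
Here $z-y\in U_\delta$. By \eqref{hyp} and \eqref{mass}, the right side is $g(\R^d)+O(\eps)$.
\end{proof}

\begin{lemma}\label{gradcancel}
The partial derivatives of $1_K$ cancel with exponent $1/d$.
\end{lemma}

\begin{proof}
Take $m=\sigma*\mu$, which dominates the measure $|\nabla f|$. If $|E\cap B|\ge|B|/2$, then \eqref{cancel} is trivial. Otherwise $f-1$ vanishes on half of $B$, and the Sobolev--Poincar\'e inequality for functions of bounded variation gives $\|f-1\|_{L^{d/(d-1)}(B)}\lesssim m(B)$. Hence
\[
\Bigl|\int(f-1)\nabla\phi\Bigr|\le\frac1s\int_{E\cap B}|f-1|\lesssim\frac{|E\cap B|^{1/d}}s\,m(B).\qedhere
\]
\end{proof}

For the rest of this section $K=P$ is a polytope. To reach its ridges, we must show that facets cancel in each direction separately, with an error controlled by the ridges alone.

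For a ball $B$, let $w(B)$ be the sum of $c_\lambda$ over the translates that have a ridge meeting $B$. Let $Y'$ be the union of the facet hyperplanes of all the translates. For $n\in\cN$ and $x,y\notin Y'$, the {\bf flux} $N_n(x,y)$ is the weighted number of facets $F(\pm n)+\lambda$ met by the segment from $x$ to $y$. A facet counts $c_\lambda$ if it is crossed inwards and $-c_\lambda$ if it is crossed outwards.

If no ridge of $P+\lambda$ meets $B$, then any facet of $P+\lambda$ that meets $B$ contains the whole section of $B$ by its hyperplane. On $B\setminus Y'$, the function $1_{P+\lambda}$ is then a constant minus the indicators of the outer half-spaces of these facets. Collecting half-spaces by direction, we obtain step functions $A_n$ of one variable, depending on $B$, such that for $x,y\in B\setminus Y'$,
\begin{align}
f(x)&=\text{const}+\sum_{n\in\cN}A_n(n\cdot x)+O(w(B)),\label{model}\\
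N_n(x,y)&=A_n(n\cdot y)-A_n(n\cdot x)+O(w(B)).\label{fluxmodel}
\end{align}
We have no useful bound for the variation of $A_n$ in terms of $w(B)$, and the next lemma needs none. Fix $n\in\cN$, write $N=N_n$, and put $q=\#\cN-1$.

\begin{lemma}\label{poly}
There are constants $\kappa,\eta_0\in(0,1)$ with the following property. If $B\subset U_{4\delta}$ is a ball with $|E\cap B|\le\eta_0|B|$, then there are a polynomial $\pi$ of degree less than $q$ and a set $S$ with $|S|\lesssim|E\cap B|$ such that
\[
N(x,y)=\pi(n\cdot y)-\pi(n\cdot x)+O(w(B))\qquad(x,y\in\kappa B\setminus S).
\]
\end{lemma}

\begin{proof}
Rescale so that $B=B(0,1)$, and write $\eta=|E\cap B|$, $w=w(B)$ and $A=A_n$. For each $n'\in\cN\setminus\{n\}$ choose $v_{n'}\perp n'$ with $n\cdot v_{n'}=1$. Apply to \eqref{model} the $q$ difference operators with steps $hv_{n'}$. They annihilate the constant and every $A_{n'}$ with $n'\ne n$. For small $|h|$, they also annihilate $f$ at all points of $\frac12B$ outside a set of measure $2^q\eta$. So there is a constant $\kappa_0>0$ such that, for each $|h|\le\kappa_0$,
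\begin{equation}\label{test}
\Delta_h^qA(t)=O(w)\quad\text{for all $|t|\le\tfrac14$ outside a set of measure $O(\eta)$.}
\end{equation}
Put $\kappa=\min(\kappa_0,\frac14)/(q+3)$ and $I=[-\kappa,\kappa]$. All steps and base points used below are then within the range of \eqref{test}. Define
\[
A^h(t)=\sum_{i=1}^q\alpha_iA(t+ih),\qquad\alpha_i=(-1)^{i+1}\binom qi,
\]
so that $A-A^h=\pm\Delta_h^qA$.

Fix any $t\in I$, and choose $h,h'$ independently and uniformly in $I$. Apply \eqref{test} with step $h'$ at the points $t+ih$, and with step $h$ at the points $t+jh'$, for $1\le i,j\le q$. With probability $1-O(\eta)$,
\[
A^h(t)=\sum_{i,j}\alpha_i\alpha_jA(t+ih+jh')+O(w)=A^{h'}(t)+O(w).
\]
Fix a suitable $h'=h'(t)$ and put $A^*(t)=A^{h'}(t)$. The function $A^*$ is bounded, and for \emph{every} $t\in I$,
\begin{equation}\label{vote}
A^*(t)=A^h(t)+O(w)\quad\text{for all $h\in I$ outside a set of measure $O(\eta)$.}
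\end{equation}
By \eqref{test} and Fubini's theorem, all $t\in I$ outside a set of measure $O(\eta)$ satisfy $A(t)=A^h(t)+O(w)$ for at least half of the $h\in I$. If $\eta_0$ is small, these $t$ satisfy $A(t)=A^*(t)+O(w)$.

Now let $t$ and $t+qz$ lie in $I$, and choose $h,h'$ independently and uniformly in $\frac1{q+1}I$. For $0\le j\le q$, the variable $h+jh'$ has a bounded density on $I$. By \eqref{vote} and \eqref{test}, with probability $1-O(\eta)>0$,
\begin{align*}
\Delta_z^qA^*(t)&=\sum_{j=0}^q(-1)^{q-j}\binom qjA^{h+jh'}(t+jz)+O(w)\\
&=\sum_{i=1}^q\alpha_i\,\Delta^q_{z+ih'}A(t+ih)+O(w)=O(w).
\end{align*}
By Whitney's theorem, $A^*=\pi+O(w)$ on $I$ for a polynomial $\pi$ of degree less than $q$. The lemma now follows from \eqref{fluxmodel}.
\end{proof}

A step function is locally constant almost everywhere, and this lets us remove the polynomial.

\begin{lemma}\label{flux}
For every ball $B\subset U_{4\delta}$ there is a set $S$ with $|S|\lesssim|E\cap B|$ such that $|N(x,y)|\lesssim w(B)$ for all $x,y\in\kappa B\setminus S$.
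\end{lemma}

\begin{proof}
Decrease $\eta_0$ so that the exceptional set in Lemma \ref{poly} always has measure at most $2^{-d-2}|\kappa B|$. Rescale so that $B=B(0,1)$. We may assume that $|E\cap B|$ is smaller than any given constant, since otherwise we can take $S=\kappa B$.

For $x\in\frac\kappa2B$ put $B_0=B$, and $B_j=B(x,2^{-j})$ for $j\ge1$. The $t$-neighbourhood of a ridge meets $B$ in measure $O(t^2)$, so the integral of $w(B_j)$ over $x$ is $O(4^{-j}w(B))$. By Markov's inequality and the maximal inequality, there is a set $X\subset\frac\kappa2B\setminus Y'$, of at least half the measure of $\frac\kappa2B$, on which
\[
\sum_{j\ge0}2^jw(B_j)\lesssim w(B)\qquad\text{and}\qquad|E\cap B_j|\le\eta_0|B_j|\ \text{ for all }j .
\]
Fix $x\in X$, and let $\pi_j,S_j$ be given by Lemma \ref{poly} for $B_j$. For large $j$ the ball $B_j$ misses $Y'$, and we take $\pi_j=0$.

The set $\kappa B_{j+1}\setminus(S_j\cup S_{j+1})$ lies in $\kappa B_j$ and fills at least half of $\kappa B_{j+1}$. On this set, the function $y\mapsto(\pi_j-\pi_{j+1})(n\cdot y)$ has oscillation $O(w(B_j))$. By \eqref{remez},
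\[
|\pi_j'(n\cdot x)-\pi_{j+1}'(n\cdot x)|\lesssim2^jw(B_j).
\]
Summing over $j$ gives $|\pi_0'(n\cdot x)|\lesssim w(B)$. The polynomial $\pi_0$ does not depend on $x\in X$, so \eqref{remez} gives $|\pi_0'|\lesssim w(B)$ on $[-1,1]$. Take $S=S_0$.
\end{proof}

\begin{lemma}\label{ridgecancel}
For every unit vector $v\perp n$, the measure $\partial_vg_n$ cancels with exponent $1/4$.
\end{lemma}

\begin{proof}
Let $m=\sum_G\sigma_G*\mu$, where $G$ runs over the ridges of $P$. A translate of a ridge that meets a ball $B$ of radius $s\le\delta$ has volume $\gtrsim s^{d-2}$ inside $2B$. Thus $s^{d-2}w(B)\lesssim m(2B)$. Rescale so that $B=B(0,1)$, and write $\rho=\partial_vg_n*\mu$, $\eta=|E\cap B|$ and $w=w(B)$. It is enough to show that
\[
\Bigl|\int\phi\,d\rho\Bigr|\lesssim\eta^{1/4}w .
\]
By \eqref{tang} we have $|\rho|(B)\lesssim w$, so we may assume that $\eta$ is small. If $\eta=0$, then $B$ misses $Y$ and there is nothing to prove.

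Put $\tau=\eta^{1/2}$, $\ell=\eta^{1/4}$ and $\Phi(x)=N(x,x+\tau n)$. As a distribution, $\Phi=-\int_0^\tau(g_n*\mu)(\cdot+tn)\,dt$. Hence
\[
\Phi-\Phi(\cdot+\ell v)=\int_0^\tau\!\!\int_0^\ell\rho(\cdot+tn+t'v)\,dt'\,dt .
\]
Since $\phi$ is $1$-Lipschitz and $\tau\le\ell$, it follows that
\begin{equation}\label{rect}
\int\phi\,d\rho=\frac1{\tau\ell}\int\phi(x)\bigl(\Phi(x)-\Phi(x+\ell v)\bigr)\,dx+O(\ell w).
\end{equation}
By \eqref{fluxmodel} and $n\cdot v=0$, we have $\Phi(x)-\Phi(x+\ell v)=O(w)$ almost everywhere on $\frac12B$.

For most $x$ we have a better bound. Cover $\frac34B$ by balls $B(z,\tau)$ with $\tau$-separated centres, and apply Lemma \ref{flux} to each $B(z,2\tau/\kappa)$. These larger balls lie in $B$ and have bounded overlap. Therefore
\begin{equation}\label{short}
|\Phi(x)|\lesssim w\bigl(B(x,3\tau/\kappa)\bigr)
\end{equation}
for all $x\in\frac34B$ outside a set of measure $O(\eta)$. The integral of the right side over $\frac34B$ is $O(\tau^2w)$. So the integral on the right of \eqref{rect} is $O((\tau^2+\eta)w)$, and the whole of \eqref{rect} is $O(\eta^{1/4}w)$.
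\end{proof}

It remains to express the face measures through the measures that cancel.

\begin{lemma}\label{elliptic}
Modulo $L^p_{\rm loc}$, each $g_n$ equals a multiplier applied to $\partial_n1_P$. Likewise each $g_{n,W}$ equals a finite sum of multipliers applied to measures $\partial_vg_{n'}$, with $n'\in\cN$ and $v\perp n'$.
\end{lemma}

\begin{proof}
Write $\equiv$ for equality modulo $L^p_{\rm loc}$. Let $g$ be a compactly supported measure whose derivatives along a subspace $V$ are finite measures. If $\psi$ vanishes near $V^\perp$, then $\psi(D)g\equiv0$. Indeed, for an orthonormal basis $(v_i)$ of $V$,
\[
\psi\,\widehat g=\sum_i\frac{\psi\cdot(\xi\cdot v_i)}{\sum_j(\xi\cdot v_j)^2}\;(\xi\cdot v_i)\,\widehat g ,
\]
and (T3) applies. We use this for $g_n$ with $V=n^\perp$, and for $g_{n,W}$ with $V=W$.

Choose $\psi$ equal to $1$ near $\pm n$ and to $0$ near the other vectors of $\pm\cN$. By \eqref{grad}, $g_n\equiv\psi(D)g_n\equiv-\psi(D)\partial_n1_P$.

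For $g_{n,W}$ we use a partition of unity on the sphere. It suffices to treat $\psi(D)g_{n,W}$, where $\psi$ is supported in a cap around a point $\theta$, so small that its closure misses every plane $W'^\perp$ not containing $\theta$. There are three cases.
\begin{itemize}
\item If $\theta\notin W^\perp$, then $\psi(D)g_{n,W}\equiv0$.
\item If $\theta\in W^\perp$ and $\theta\ne\pm n$, then $W^\perp$ is the only plane containing both $n$ and $\theta$. With $v=e(n,W)$, identity \eqref{tang} gives $\psi(D)g_{n,W}\equiv-\psi(D)\partial_vg_n$.
\item If $\theta=\pm n$, then \eqref{belt} gives $g_{n,W}=-\sum_{n'\ne n}g_{n',W}$, and the previous case applies to each term.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
After translating $P$, $U$ and the patches, we may assume that $0$ is interior to $P$ and that $-P\subset U$. Choose $\delta$ as above, with $U_{5\delta}\subset U$. Lemmas \ref{gradcancel}, \ref{ridgecancel} and \ref{elliptic} allow us to apply Lemma \ref{key} to every face measure $g$ of $P$. Thus $|g(\R^d)|\lesssim\eps^\gamma$, with a constant independent of the patch and of $k$. Letting $\eps\to0$ shows that all these masses vanish, and Lemma \ref{masses} finishes the proof.
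\end{proof}

\begin{remark}
For the facet volumes, Lemma \ref{flux} gives the sharp rate $|g_n(\R^d)|\lesssim\eps^{1/2}$, with a constant depending only on $\delta$ and $\cN$. To see this, take $\tau=\eps^{1/2}$ and $\Phi(x)=N(x,x+\tau n)$. The bound \eqref{short} holds on $U_\delta$ outside a set of measure $O(\eps)$, and $|\Phi|\lesssim1$ everywhere. Hence $\int\zeta\,d(g_n*\mu)=-\tau^{-1}\int\zeta\Phi+O(\tau)=O(\tau)$, and \eqref{swap} applies. The exponent is attained by a unit square with a small corner cut off at a fixed slope, translated by $\Z^2$.
\end{remark}

\section{Proof of Theorem \ref{bodies}}\label{second}

We need a version of Lemma \ref{elliptic} that is uniform over convex bodies. We keep the assumption $B(0,\delta)\subset K\subset B(0,1/\delta)$.

\begin{lemma}\label{curved}
There is $M=M(d)$ with the following property. Let $\varphi$ be a smooth odd function on the sphere, and let $T_i$ be the multiplier with symbol $-\theta_i\varphi(\theta)$, where $\theta=\xi/|\xi|$. Then
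\[
u=g_\varphi-\sum_{i=1}^dT_i\partial_i1_K
\]
is a function whose $L^p$ norm on each unit ball is $O(\|\varphi\|_{C^M})$.
\end{lemma}

\begin{proof}
Suppose first that $\partial K$ is smooth. Then
\[
\widehat u(\xi)=\int b(\theta,n(x))\,e^{-2\pi i\xi\cdot x}\,d\sigma(x),\qquad b(\theta,n)=\varphi(n)-(\theta\cdot n)\varphi(\theta).
\]
Since $\varphi$ is odd, $b$ vanishes when $\theta=\pm n$. Near these points, the projection of $\theta$ to $n^\perp$ is a local coordinate for $\theta$, and elsewhere this projection is nonzero. Taylor's formula and a partition of unity therefore give $b(\theta,n)=\theta\cdot V(\theta,n)$. Here $V$ is smooth, $V(\theta,n)\perp n$, and $\|V\|_{C^j}\lesssim\|\varphi\|_{C^{j+1}}$ for each fixed $j$.

For fixed $\theta$, the field $V(\theta,n(x))$ is tangent to $\partial K$. The divergence theorem on $\partial K$ gives
\[
\widehat u(\xi)=\frac1{2\pi i|\xi|}\int\operatorname{div}_{\partial K}V(\theta,n(x))\;e^{-2\pi i\xi\cdot x}\,d\sigma(x).
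\]
Let $H(x)$ be the sum of the principal curvatures. These are nonnegative, so the derivative of $n(x)$ has norm at most $H(x)$. Applying (T3) for each $x$, we get
\[
|u(y)|\lesssim\|\varphi\|_{C^M}\int|y-x|^{1-d}H(x)\,d\sigma(x).
\]
The integral $\int H\,d\sigma$ is a constant multiple of the intrinsic volume $V_{d-2}(K)$, which is monotone under inclusion \cite{Sch}. So it is $O(1)$, and the bound follows.

Approximate a general $K$ by smooth convex bodies. The measures $g_\varphi$ and $\partial_i1_K$ converge weakly, by the weak continuity of support measures \cite{Sch}. Hence $u$ converges as a distribution. Since $p>1$, the $L^p$ bound passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bodies}]
The statement is invariant under linear maps. By John's theorem and the inclusion $-K\subset dK$, we may assume that $B(0,5\delta)\subset K\subset B(0,1/\delta)$ with $\delta=\delta(d)$. Then $U_{5\delta}\subset-2K$. Take any $\eps>|\{x\in-2K:f(x)\ne k\}|$. We may assume that $\eps$ is small, since the left side of the theorem is at most $2$.

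Lemmas \ref{key}, \ref{gradcancel} and \ref{curved} give, after increasing $M$ if necessary,
\[
\Bigl|\int\varphi(n)\,d\sigma\Bigr|\lesssim\|\varphi\|_{C^M}\,\eps^\gamma
\]
for all smooth odd $\varphi$. Let $h_K$ be the support function of $K$. The odd function $h_K(-n)-h_K(n)$ has Lipschitz constant $O(1)$. Smoothing it at scale $t=\eps^{\gamma/(M+1)}$, and using $\int h_K(n)\,d\sigma=d|K|$, we obtain
\[
\int h_K(-n)\,d\sigma-d|K|\lesssim t+t^{-M}\eps^\gamma\lesssim t .
\]
The quantitative anisotropic isoperimetric inequality of Figalli, Maggi and Pratelli \cite{FMP} states that convex bodies $K,K'$ of equal volume satisfy
\[
\Bigl(\min_z\frac{|K\,\triangle\,(z+K')|}{|K|}\Bigr)^2\le C_d\Bigl(\frac1{d|K|}\int_{\partial K}h_{K'}(n)\,d\sigma-1\Bigr).
\]
Taking $K'=-K$ proves the theorem, with exponent $\gamma/(2M+2)$.
\end{proof}

\section{Exact patches with arbitrary weights}\label{third}

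\begin{proof}[Proof of Theorem \ref{exact}]
After a translation, $f=k\ne0$ almost everywhere on $U=U_\delta$ for some $\delta>0$. Identity \eqref{swap} holds for complex weights. It shows that a finite measure $g$ on $K$ satisfies
\begin{equation}\label{zero}
g*\mu=0\text{ on }U\quad\Longrightarrow\quad g(\R^d)=0 .
\end{equation}

Below, ``almost every'' refers to $(d-1)$-dimensional measure. Since $\nabla f=0$ on $U$, almost every $x\in U$ satisfies
\begin{equation}\label{jump}
\sum_{\lambda:\ x\in\partial K+\lambda}c_\lambda\,n(x-\lambda)=0 .
\end{equation}
Two Lipschitz hypersurfaces have the same tangent hyperplane at almost every common point. So for almost every $x$, the normals in \eqref{jump} agree up to sign.

If two translates have opposite normals on a common set of positive measure, then they intersect in a convex set of dimension $d-1$, which determines those normals. Let $\Sigma$ be the finite symmetric set of all normals that arise in this way. At almost every $x$ whose normals lie outside $\Sigma$, the normals in \eqref{jump} are equal, so the weights sum to zero. Thus $g_\varphi*\mu=0$ on $U$ when $\varphi$ is the indicator of the complement of $\Sigma$. By \eqref{zero}, almost all of $\partial K$ has its normal in $\Sigma$. Finitely many closed faces therefore cover $\partial K$, and $K$ is a polytope.

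Now \eqref{grad} gives $\sum_nn\,(g_n*\mu)=0$ on $U$. The measures $g_n*\mu$ are mutually singular, so each vanishes on $U$. Differentiate and apply \eqref{tang}. For fixed $n$, the measures $g_{n,W}*\mu$ are mutually singular, so each of these also vanishes on $U$. By \eqref{zero}, all face measures have mass zero, and Lemma \ref{masses} applies.
\end{proof}

\section{Sharpness of the hypotheses}\label{examples}

\noindent{\bf The window.} A single copy of a centrally symmetric body $K$ covers the interior of $-K$ exactly once. The octahedron and the ball therefore show that the open set in Theorems \ref{main} and \ref{exact} cannot be replaced by this interior.

\medskip\noindent{\bf Positivity.} Theorems \ref{main} and \ref{bodies} fail for signed weights, on every bounded window $U$. Let $P$ be the triangle with vertices $(0,0)$, $(1,0)$, $(0,1)$, and put $s=x_1+x_2$. On $\{s\le1\}$, the triangle agrees with the positive quadrant. The indicator of an axis-parallel rectangle $Q\subset\{t<s\le t+1\}$ is almost everywhere a signed sum of four translates of this quadrant. Replacing the quadrant by $P$ gives a function that agrees with $1_Q$ almost everywhere on $\{s\le t+1\}$.

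Now suppose that $f=1$ on $U\cap\{s\le t\}$ outside a small set. On $U\cap\{t<s\le t+1\}$, the function $1-f$ agrees outside an arbitrarily small set with a finite linear combination of such rectangles. Adding the corresponding triangles advances $t$ by $1$, and finitely many steps exhaust $U$.

\medskip\noindent{\bf Bounded errors.} It is not enough that $|f-k|$ stays bounded as $k\to\infty$. Let $\omega(y)=1-\max(|y_1|,|y_2|,|y_1-y_2|)$. The $\Z^2$-translates of the hat function $\max(\omega,0)$ sum to $1$, with at most three nonzero terms at each point. The bipyramid $\{(y,z)\in\R^3:|z|\le\omega(y)\}$ has triangular facets. Yet its translates by $\Z^2\times\frac1j\Z$ cover almost every point between $2j-3$ and $2j+3$ times, for every $j\ge1$.

\medskip\noindent{\bf Bodies that do not multi-tile.} Let $\eps(K)$ be the infimum, over all lattices and all $k\ge1$, of the density of points not covered exactly $k$ times. For a fixed lattice and a fixed $k$, this density is continuous in $K$. So $\{K:\eps(K)=0\}$ is a $G_\delta$ set. By averaging over the position of the window, its members have patches with arbitrarily small exceptional sets.

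This set contains all rational zonotopes \cite{GRS}. It is therefore residual among the convex bodies that are limits of zonotopes, whereas the polytopes among those bodies form a meagre set. So the approximate hypothesis does not force $K$ to be a polytope. In the plane every centrally symmetric convex body is such a limit, so central symmetry is the strongest closed condition that the hypothesis can imply.

For the same reason, a residual set of centrally symmetric decagons have $\eps(P)=0$ and edge vectors $v_1,\dots,v_5$ that are linearly independent over $\mathbb Q$. These decagons do not multi-tile. If one did, it would multi-tile with a lattice \cite{Liu,Yang}. By Bolle's theorem \cite{Bol}, that lattice would contain, for each $j$, either $v_j$ or $t_j=\sum_{i>j}v_i-\sum_{i<j}v_i$. But any three of the $v_j$, and any three of the $t_j$, are independent over $\mathbb Q$. Thus the hypothesis of Theorem \ref{main} holds for strictly more polytopes than the hypothesis in \cite{GRS}.

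\section{Some open questions}\label{open}

\noindent 1. \ Suppose that a convex body which is not a polytope satisfies the hypothesis of Theorem \ref{main}. Must its $(d-1)$-dimensional faces be centrally symmetric? In $\R^3$, must it be a limit of zonotopes? We prove only that it is centrally symmetric, because Lemma \ref{poly} needs a finite set of directions.

\medskip\noindent 2. \ What is the best exponent in Theorem \ref{bodies}? Our proof does not determine it.

\medskip\noindent 3. \ Which irrational polytopes satisfying Minkowski's conditions satisfy the hypothesis of Theorem \ref{main}? Does the regular decagon?

\medskip\noindent 4. \ Is there a constant $C_d$ such that a convex body $K=-K$ multi-tiles $\R^d$ whenever finitely many of its translates cover $C_dK$ with constant positive multiplicity?

\end{document}
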